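\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1.2in,bottom=1.4in,left=1.3in,right=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Int}{int}

\title{On the weak conjugacy class of the identity for homeomorphisms of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an obstruction, read on periodic orbits, for a surface homeomorphism to be weakly conjugate to the identity, and prove that on an open dense set it is the only one. It answers two questions of Le Roux, Passeggi, Sambarino and Wolff.
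\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weak conjugacy}
Throughout, $\Sigma$ is a closed connected orientable surface of genus at least one, and $G=\Homeo_0(\Sigma)$ is its group of homeomorphisms isotopic to the identity, with the uniform topology. Two elements of $G$ are \emph{weakly conjugate} when no continuous conjugacy invariant with values in a Hausdorff space separates them. We write $\W$ for the class of the identity.

The main theorem of Le Roux, Passeggi, Sambarino and Wolff~\cite{LPSW} says that $\W$ contains the time one map of every $C^1$ vector field. By work of Kwapisz~\cite{Kw}, it then contains the totally irrational pseudo-rotations of the torus; Militon~\cite{Mi} has related results on surfaces with boundary. Two questions are left open in~\cite{LPSW}. On the torus, does $\W$ contain every map whose rotation set has empty interior? And is weak conjugacy trivial for homeomorphisms of the annulus that fix the boundary?

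In this article we determine $\W$ outside a nowhere dense set, and we show that both questions have a negative answer.

\subsection{An obstruction}
A subset of $\Sigma$ is \emph{inessential} if all its loops are contractible in $\Sigma$, and \emph{essential} otherwise. Let $f\in G$ and let $P$ be a nonempty finite invariant set. The Nielsen--Thurston classification cuts the isotopy class of $f$ relative to $P$ into periodic and pseudo-Anosov pieces. We call $(f,P)$ \emph{elementary} if all the pseudo-Anosov pieces are inessential, and we call $f$ \emph{elementary} if this holds for every $P$. Let $\E$ be the set of elementary maps. It contains all maps of zero entropy, and all maps supported in a disk.

\begin{theorem}\label{thm:inv}
There is a continuous conjugacy invariant $\eta\colon G\to[0,1]$ whose zero set is exactly $\E$. In particular $\E$ is closed and $\W\subset\E$.
\end{theorem}

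Pseudo-Anosov pieces that fill the surface were already known to be an obstruction, through the translation length on the fine curve graph~\cite{BHMMW,GM}. In genus at least two, Jia and Long~\cite{JL} recently built continuous quasi-morphisms that detect certain maps preserving a non sporadic subsurface or a one-holed torus. Theorem~\ref{thm:inv} detects every essential piece, including those contained in an annulus.

\begin{corollary}\label{cor:questions}{\ }
\begin{enumerate}
\item There is a segment $I\subset\R^2$ such that the torus homeomorphisms with rotation set $I$ meet continuum many weak conjugacy classes.
\item The identity component of the group of homeomorphisms of the closed annulus fixing the boundary pointwise has continuum many weak conjugacy classes.
\end{enumerate}
\end{corollary}

\subsection{Beyond flows}
We now turn to the converse. Fix a metric of constant curvature on $\Sigma$. For $f\in G$, let $\tilde f$ be a lift to the universal cover $\tilde\Sigma$ that commutes with the deck group. An \emph{$\varepsilon$-chain} of length $n\geqslant1$ for a map $g$ is a sequence $x_0,\dots,x_n$ with $d(g(x_j),x_{j+1})<\varepsilon$.

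\begin{theorem}\label{thm:interior}
For $f\in G$, the following are equivalent.
\begin{enumerate}
\item $f$ is in the interior of $\W$.
\item $f$ is in the interior of $\E$.
\item There is $\varepsilon>0$ such that, whenever two $\varepsilon$-chains of $\tilde f$ have the same length, start at the same point $\tilde x$ and end at deck translates of $\tilde x$, they end at the same point.
\end{enumerate}
Consequently, on the open dense set $G\sm\partial\E$, a map is weakly conjugate to the identity if and only if it is elementary.
\end{theorem}

The next statement requires no robustness under perturbation.

\begin{theorem}\label{thm:dense}{\ }
\begin{enumerate}
\item If the periodic points of $f\in G$ are dense, then $f\in\W$ if and only if $f\in\E$.
\item If $f\in\Homeo_0(\T^2)$ is transitive and its periodic points, if any, all have the same rotation vector, then $f\in\W$.
\end{enumerate}
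\end{theorem}

We expect that $\W=\E$, but we have not been able to prove it. The undecided maps lie in the nowhere dense set $\partial\E$.

\subsection{Dynamical consequences}

\begin{corollary}\label{cor:MS}
Every $f\in G$ with finite chain recurrent set, and in particular every Morse--Smale diffeomorphism in $G$, is interior to $\W$.
\end{corollary}
\begin{proof}
For small $\varepsilon$, a closed $\varepsilon$-chain stays near the chain recurrent set, so it follows a periodic orbit. Its lift follows an orbit of $\tilde f$ determined by the starting point. This gives condition~(3) of Theorem~\ref{thm:interior}.
\end{proof}

Time one maps of flows are limits of such maps: approximate the flow by a Morse--Smale one, then perturb near its closed orbits. So, for our surfaces, Corollary~\ref{cor:MS} contains the theorem of~\cite{LPSW}. Our proof uses that theorem for translations of the torus and for fibered rotations of annuli.

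The proof of Theorem~\ref{thm:dense} also gives the following, to be compared with Bramham's periodic approximations of smooth pseudo-rotations of the disk~\cite{Br}.

\begin{corollary}\label{cor:minimal}
Every transitive $f\in\Homeo_0(\T^2)$ without periodic points, for instance every minimal one, is a uniform limit of conjugates of rational translations.
\end{corollary}

\section{Proof of Theorem~\ref{thm:inv}}

\subsection{Some generalities}\label{ssec:gen}
The set $\W$ is closed. It is invariant under conjugation by every homeomorphism of $\Sigma$, since these act on $G$ by automorphisms of topological group.

We use freely the standard theory of mapping classes and pseudo-Anosov maps, see~\cite{FLP,FM,Bo}. Thus $f$ is isotopic relative to $P$ to a \emph{normal form}. This map preserves a finite union $A$ of disjoint closed annuli of $\Sigma\sm P$, and its first return to each \emph{piece}, that is, each component of $\Sigma\sm\Int A$, is periodic or pseudo-Anosov relative to $P$. The pair $(f,P)$ is elementary exactly when some power of $f$ is isotopic, relative to $P$, to a map supported in a disjoint union of closed disks and of closed annuli missing $P$. This property survives when marked points are forgotten. Hence powers of elementary maps are elementary.

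\subsection{Definitions}
Two pairs $(f,P)$, $(f',P')$ have the same \emph{type} if there is $h\in G$ with $h(P)=P'$ such that $hfh^{-1}$ is isotopic to $f'$ relative to $P'$. Among pairs with a given number of marked points, the type is locally constant. Let $\F(f,P)$ be the set of elements of $G$ having an invariant set of the type of $(f,P)$. It is invariant under conjugation.

Let $S\subset\Sigma$ be a compact connected subsurface with no contractible boundary curve, possibly $\Sigma$ itself. Collapsing each boundary curve to a point gives a closed surface $\hat S$ with a finite set $B$ of new points. A \emph{model} on $S$ is a pair $(\Phi,P)$, with $\Phi\in G$ and $\emptyset\neq P\subset\Int S$, such that $\Phi$ preserves $S$ and induces on $\hat S$ a pseudo-Anosov map with marked set $P\cup B$. We also denote this map by $\Phi$. For a model, $\F(\Phi,P)$ is disjoint from $\E$.

Conversely, if $f\notin\E$, some power of $f$ lies in $\F(\Phi,P)$ for some model. Indeed, take a power that fixes the marked points and preserves an essential pseudo-Anosov piece. Let $S$ be this piece together with the disks bounded by its contractible boundary curves. Keep the marked points of the piece and one marked point in each of these disks, and forget the others.

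Finally, let $P,Q$ be disjoint finite invariant sets of $g\in G$, with $P\ne\emptyset$. We say that $P$ \emph{locks} $Q$ if there is a common period $n$ of the points of $Q$ such that, for each $x\in Q$:
\begin{itemize}
\item the lift of $g^n$ to the universal cover of $\Sigma\sm P$ that fixes a lift of $x$ has no other fixed point;
\item $x$ has nonzero fixed point index for $g^p$, where $p$ is its least period.
\end{itemize}
Such a lift commutes with no nontrivial deck transformation.

\subsection{Outline of the proof}
For a model, the set $\F(\Phi,P)$ is closed, and it lies in the interior of $\F(\Phi,Q)$ for every finite invariant set $Q\subset\Int S\sm P$. We show that a third model can always be inserted between two such sets, by marking a sufficiently dense periodic orbit. Urysohn's construction then produces a continuous invariant.

\subsection{Limits and persistence}
The arguments of this paragraph come from the theory of unremovable orbits of Asimov--Franks~\cite{AF} and Hall~\cite{Ha}; see also~\cite{Bo}. We prove the versions we need.

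\begin{lemma}\label{lem:closed}
If $(\Phi,P)$ is a model, then $\F(\Phi,P)$ is closed.
\end{lemma}
\begin{proof}
Let $g_k\to g$, with $(g_k,P_k)$ of the type of $(\Phi,P)$. We may assume that $P_k$ converges to a finite $g$-invariant set $P_\infty$. Choose small disjoint disks $D_x$ around the points $x\in P_\infty$. For large $k$, the curves $g_k(\partial D_x)$ and $\partial D_{g(x)}$ are isotopic in $\Sigma\sm P_k$. So the class of $\partial D_x$ is periodic under $g_k$.

For the model, a periodic simple closed curve either bounds a disk with one marked point or can be isotoped off $S$. A contractible curve outside $S$ bounds a disk without marked points. Hence each $D_x$ contains a single point of $P_k$. So $P_\infty$ has as many points as $P_k$, and $(g,P_\infty)$ has the type of $(g_k,P_k)$.
\end{proof}

\begin{lemma}\label{lem:persist}
If $P$ locks $Q$ for $g$, then $\F(g,P)\subset\Int\F(g,Q)$. Moreover, every $g_1$ isotopic to $g$ relative to $P$ has an invariant set $Q_1\subset\Sigma\sm P$ of the type of $(g,Q)$ such that, for $z\in Q_1$, the map $g_1^n$ fixes no nontrivial element of $\pi_1(\Sigma\sm P,z)$.
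\end{lemma}
\begin{proof}
Let $(g_t)$ be an isotopy relative to $P$ from $g$ to $g_1$. Define $\Lambda_t$ on $\Sigma^Q$ by $(\Lambda_tz)_{g(x)}=g_t(z_x)$. The tuple $(x)_{x\in Q}$ is a fixed point of $\Lambda_0$. Its index is the product of the indices of the orbits in $Q$, so it is nonzero.

Let $X$ be the universal cover of $\Sigma\sm P$. Lift $\Lambda_t$ continuously to $\tilde\Lambda_t$ on $X^Q$, so that $\tilde\Lambda_0$ fixes a lift of this tuple. Then $\tilde\Lambda_t^n$ acts on the coordinate $x$ by a lift $L_{t,x}$ of $g_t^n$. The action of $L_{t,x}$ on the deck group does not depend on $t$, so $L_{t,x}$ commutes with no nontrivial deck transformation.

It follows that $\{(t,z):L_{t,x}(z)=z\}$ projects homeomorphically onto a closed subset of $[0,1]\times(\Sigma\sm P)$. This subset stays away from $P$, because a lift with a fixed point deep in a cusp commutes with the stabilizer of that cusp. So it is compact. For $x\neq y$ these subsets are disjoint: otherwise $L_{t,x}$ and $L_{t,y}$ would be conjugate by a deck transformation for one $t$, hence for $t=0$, which forces $x=y$.

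Thus $K=\{(t,z):\tilde\Lambda_t(z)=z\}$ is compact, and each of its points gives a $g_t$-invariant set with $|Q|$ elements. The part $K'$ of $K$ where this set has the type of $(g,Q)$ is open and closed. At $t=0$ it is a single point of nonzero index. By homotopy invariance, its slice at $t=1$ has nonzero index, and this provides $Q_1$. The slice projects injectively onto an isolated compact set of fixed points of $\Lambda_1$. For $g'$ close to $g_1$, the corresponding map of $\Sigma^Q$ therefore has a fixed point near this set, and $g'\in\F(g,Q)$.
\end{proof}

For a model $(\Phi,P)$, locking can be checked in $\hat S$. Let $O\subset\Int S$ be a nonempty finite invariant set, and let $x\in\Int S\sm O$ be fixed by $\Phi^n$. In the universal cover of $\Sigma\sm O$, consider the lift of $\Phi^n$ fixing $\tilde x$, and the component $\tilde S$ of the preimage of $\Int S$ that contains $\tilde x$. If the lift fixes a point outside $\tilde S$, it preserves a boundary line of $\tilde S$. It then commutes with the stabilizer of this line, and so has a second fixed point in $\tilde S$. Hence the first condition for locking holds as soon as
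\begin{equation}\label{eq:path}
\parbox{0.84\textwidth}{every $\Phi^n$-invariant homotopy class of paths in $\hat S\sm(O\cup B)$, from $x$ to a fixed point of $\Phi^n$, is the constant class.}
\end{equation}
The index condition holds at every periodic point of $\Int S\sm P$, since such a point has at least two prongs.

\begin{lemma}\label{lem:modellocks}
If $(\Phi,P)$ is a model, then $P$ locks every finite invariant set $Q\subset\Int S\sm P$.
\end{lemma}
\begin{proof}
The completion of the universal cover of $\hat S\sm(P\cup B)$ for the flat metric is CAT(0). An invariant class thus has an invariant geodesic representative. Its two transverse measures are multiplied by factors different from $1$, so they vanish. This gives~\eqref{eq:path} for $O=P$.
\end{proof}

\subsection{Marking a dense orbit}

\begin{lemma}\label{lem:orbit}
Let $(\Phi,P)$ be a model on $S$ and let $Q\subset\Int S\sm P$ be a finite invariant set, possibly empty. There is a periodic orbit $O\subset\Int S\sm(P\cup Q)$ such that
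\begin{enumerate}
\item $\Phi$ is isotopic relative to $O$ to a map $\Phi'$ for which $(\Phi',O)$ is a model on $S$;
\item $O$ locks $Q$ for $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in $\hat S$ with its flat metric. Let $n$ be a common period of $Q$. Choose $c>0$ small, in particular much smaller than the distances between points of the finite set $B\cup\mathrm{Fix}(\Phi^n)$. For a path or a loop $\gamma$, let $N_c(\gamma)$ be the largest number of non overlapping subpaths of diameter at least $c$.

A path of diameter at least $c$ crosses, horizontally or vertically, a regular flat rectangle whose size depends only on $c$. For large $m$, one of $\Phi^{\pm m}$ stretches this crossing along a very long and thin rectangle. Moreover, leaf segments of length one have diameter larger than $4c$ if $c$ is small. So we can fix a multiple $m$ of $n$ such that, for all $\gamma$,
\begin{equation}\label{eq:expand}
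N_{2c}(\Phi^m\gamma)+N_{2c}(\Phi^{-m}\gamma)\geqslant 3N_c(\gamma).
\end{equation}

Since $\Phi$ is a factor of a mixing subshift of finite type, it has arbitrarily dense periodic orbits of arbitrarily large prime period. Choose such an orbit $O$ with $|O|>n+|P|+|Q|+|B|$. If $O$ is dense enough, there is a triangulation $T$ with vertex set $O\cup B$ such that all triangles of $T$ and of $\Phi^{\pm m}(T)$ have diameter less than $c/4$. (Take a Delaunay triangulation for a metric of constant curvature.) We may assume that its open edges avoid $\mathrm{Fix}(\Phi^n)$.

Call a path or loop in $\hat S\sm(O\cup B)$ \emph{taut} for one of these three triangulations if its lift to the universal cover crosses each edge at most once. The dual graph in the cover is a tree, so every homotopy class has a taut representative. If $\gamma$ is taut and $\beta$ is homotopic to $\gamma$, then the lift of $\beta$ reaches all the edges crossed by the lift of $\gamma$, in the same order. Since triangles have diameter less than $c/4$, we get
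\[ N_{2c}(\gamma)\leqslant N_c(\beta). \]

Now let $\gamma_1,\dots,\gamma_l$ be $T$-taut representatives of a finite family of classes permuted by $\Phi^m$. Then $\Phi^{\pm m}\gamma_j$ is taut for $\Phi^{\pm m}(T)$, so $\sum N_{2c}(\Phi^{\pm m}\gamma_j)\leqslant\sum N_c(\gamma_j)$. With~\eqref{eq:expand} this gives $\sum N_c(\gamma_j)=0$. Thus \emph{every periodic class of loops, and every $\Phi^n$-invariant class of paths, has a representative of diameter less than $c$.}

We prove (1). A periodic simple closed curve is isotopic into a small disk. So it bounds a disk whose marked points form a set of small diameter, which we call its cluster. The class of $\Phi$ relative to $O\cup B$ is not of finite order, since a curve enclosing two distant points of $O$ is not periodic. Suppose it is reducible. The orbit of a reducing curve gives pairwise disjoint clusters, permuted by $\Phi$, each with at least two points. A cluster contains at most one point of $B$, so the clusters divide $O$ into several equal parts. As $|O|$ is prime, these parts are singletons. Each of the $|O|$ clusters then contains a point of $B$, which is impossible. So the class is pseudo-Anosov.

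For (2) we check~\eqref{eq:path} at $x\in Q$. An invariant class has a small representative, so it is a loop at $x$ lying in a small disk that misses $B$. Suppose it is nontrivial. By (1) it is freely homotopic to a power of the loop around a puncture, and this puncture is fixed by $\Phi^n$. The puncture lies in the small disk, so it belongs to $O$. This contradicts $|O|>n$.
\end{proof}

\subsection{Construction of the invariant}
For two models on $S$, write $(\Phi,P)\succ M$ if there is $Q\subset\Int S\sm P$ such that $(\Phi,Q)$ has the type of $M$. By Lemmas~\ref{lem:persist} and~\ref{lem:modellocks}, this implies $\F(\Phi,P)\subset\Int\F(M)$.

In this situation, let $(\Phi',O)$ be given by Lemma~\ref{lem:orbit}. We claim that
\[ (\Phi,P)\succ(\Phi',O)\succ M. \]
The first relation is clear. For the second, Lemma~\ref{lem:persist} gives an invariant set $Q_1\subset\Sigma\sm O$ of $\Phi'$ of the type of $M$, and we must see that $Q_1\subset\Int S$. Suppose $z\in Q_1$ lies in a component $S'$ of $\Sigma\sm\Int S$. Since $S'$ is incompressible and $\Phi'\in G$, the map $\Phi'^n$ acts on the nontrivial group $\pi_1(S',z)$ by an inner automorphism. It therefore fixes a nontrivial element, contrary to Lemma~\ref{lem:persist}.

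\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Let $f\notin\E$. Choose $k$ and a model $M_1$ with $f^k\in\F(M_1)$. Lemma~\ref{lem:orbit} with $Q=\emptyset$ gives a model $M_0\prec M_1$. Applying the claim repeatedly, we get models $M_r$ for all dyadic $r\in[0,1]$, with $\F(M_s)\subset\Int\F(M_r)$ for $r<s$. These sets are closed by Lemma~\ref{lem:closed}. Hence
\[ \eta_f(g)=\sup\bigl(\{0\}\cup\{r: g^k\in\F(M_r)\}\bigr) \]
is continuous. It is a conjugacy invariant, it vanishes on $\E$, and $\eta_f(f)=1$. Since $G$ is separable and metrizable, countably many open sets $\{\eta_{f_j}>0\}$ cover $G\sm\E$. Take $\eta=\sum_{j\geqslant1}2^{-j}\eta_{f_j}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:questions}]
Embed the annulus horizontally in $\T^2$ and mark two interior points. Let $a,b$ be core curves that separate the two points and are not isotopic relative to them. The product of Dehn twists $f_1=\tau_a\tau_b^{-1}$ is pseudo-Anosov on the marked annulus, by Thurston's construction. So $\eta(f_1)>0$. There is a path $(f_t)$ from the identity to $f_1$ supported in the annulus, and $\eta(f_t)$ covers a nontrivial interval. This gives~(2).

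Let $M$ bound the displacement of the natural lifts of all the $f_t$. Let $u(x,y)=(x+\varphi(y),y)$, where $\varphi$ is smooth, has range $[-M,M]$ and vanishes on the annulus. All the maps $uf_t$ have rotation set $[-M,M]\times\{0\}$, while $\eta(u)=0<\eta(uf_1)$. This gives~(1).
\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}

\subsection{Split maps}
Both converse theorems rest on one criterion. We say that $f\in G$ is \emph{split} if there are a finite disjoint union $A=C\times[0,1]$ of closed essential annuli, possibly empty, and a finite embedded graph $\Gamma$ with $\partial A\subset\Gamma\subset\Sigma\sm\Int A$, such that
\begin{itemize}
\item $f$ preserves $\Gamma$, $A$, and the height function $A\to[0,1]$;
\item $\Sigma\sm(A\cup\Gamma)$ is inessential.
\end{itemize}

\begin{proposition}\label{prop:split}
Every split map belongs to $\W$.
\end{proposition}
\begin{proof}
Discard the inessential components of $\Gamma$. Loops can be pushed off them, so the complement of $A\cup\Gamma$ remains inessential. Now a disk bounded by a curve of this complement cannot meet $A\cup\Gamma$, so the complementary components are disks. Hence $\Gamma$ defines an invariant cell decomposition of $\Sigma'=\Sigma\sm\Int A$. Give each edge length one, and view each face as the cone over its boundary polygon. Let $R$ be the periodic homeomorphism of $\Sigma'$ that permutes oriented cells as $f$ does, is isometric on edges and is conical on faces.

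\smallskip\noindent\emph{Step 1: the cells.} We find homeomorphisms $h_k$ of $\Sigma'$, preserving each oriented cell, such that $h_kfh_k^{-1}\to R$.

On faces we use a radial compression, in the spirit of~\cite{Mi}. Let $\bar f$ be the conical extension of $f|_\Gamma$, and let $D(r)$ be the set of points of radius at most $r$ in the faces. Choose $r_1<\dots<r_k=1$ with $f^{\pm1}(D(r_j))\subset D(r_{j+1})$, and with $r_1$ so close to $1$ that the angular coordinates of $f$ and $\bar f$ differ by less than $1/k$ outside $D(r_1)$. The conjugates of $f$ by radial maps sending $r_j$ to $j/k$ converge to $\bar f$.

On edges, let $\mu$ be the length measure and $\mu_k=\frac1k\sum_{j<k}f^j_*\mu$. Reparametrize each edge so that $\mu_k$ becomes $\mu$, and extend conically. Since $f_*\mu_k-\mu_k\to0$ in total variation, the resulting conjugates of $\bar f$ converge to $R$. A diagonal argument gives $h_k$.

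\smallskip\noindent\emph{Step 2: the annuli.} Use coordinates $(\theta,r)\in\R/\Z\times[0,1]$ on each annulus, compatible with the orientation of $\Sigma$. Lift $f|_A$ to a map $F$ of the disjoint union of their universal covers. The translation number $\rho=\lim\frac1k\,\theta\circ F^k$ is continuous, invariant, and constant on horizontal circles. Moreover $\theta\circ F^k-\theta-k\rho$ is uniformly bounded. We choose $\theta$ proportional to length on $\partial A$, with origins such that the corresponding lift of $R$ is $\theta\mapsto\theta+\rho$.

Let $u_k^0(\theta)$ and $u_k^1(\theta)$ be the lifts of $h_k$, at heights $0$ and $1$, that fix the vertices. Put $u_k=\frac1k\sum_{j<k}(\theta\circ F^j-j\rho)$. The error $u\circ F-u-\rho$ tends to zero uniformly for $u=u_k$. For $u=u^0_k$ and $u=u_k^1$, it does so on thin enough collars of the heights $0$ and $1$, depending on $k$. Combine the three functions by a partition of unity in the variable $r$. The result $H_k$ is increasing in $\theta$, agrees with $h_k$ on $\partial A$, and its error tends to zero. Extend $h_k$ over $A$ by $(\theta,r)\mapsto(H_k,r)$.

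Linear isotopies on edges and annuli, with the Alexander trick on faces, show that $h_k\in G$. The conjugates $h_kfh_k^{-1}$ converge to a map $g\in G$ that equals $R$ on $\Sigma'$ and reads $(\theta+\rho,r)$ on $A$.

\smallskip\noindent\emph{Step 3: the limit $g$ is in $\W$.} If $A=\emptyset$, then $g$ is periodic. So it is the identity or is conjugate to a translation of the torus, and~\cite{LPSW} applies.

Suppose $A\ne\emptyset$. On annular components of $\Sigma'$, the return maps of $R$ are conjugate to rotations. So the horizontal circles and their angular measures extend invariantly over these components. Any other component has negative Euler characteristic. Since $g\in G$, it is preserved by $g$, and there $g$ is periodic and homotopic to the identity, hence equal to it.

In genus at least two, $g$ is therefore supported in disjoint, pairwise non isotopic annuli, where it reads $(\theta+\varphi(r),r)$. Since $g\in G$, we can take $\varphi$ to vanish at both ends. Up to conjugacy, $g$ is thus a limit of time one maps of smooth flows, and $g\in\W$ by~\cite{LPSW}.

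On the torus, $g$ is conjugate to $(\theta+\varphi(y),y+\beta)$ with $\varphi\colon\R/\Z\to\R$ continuous. Approximate $\varphi$ by trigonometric polynomials and $\beta$ by irrational numbers. The approximating maps are conjugate to translations, so again $g\in\W$.
\end{proof}

\subsection{Tightening}
We now show that an isotopy class relative to a dense finite set nearly determines the map, once its representative is pulled tight. Dense periodic sets are used in a related way in~\cite{FHL}, to compute translation lengths.

\begin{proposition}\label{prop:tight}
For $f\in G$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If $d(f,g)<\delta$ and $(g,P)$ is elementary for some $\delta$-dense set $P$, then there is a split map $g'$ with $d(f,g')<\varepsilon$. If the class of $g$ relative to $P$ has finite order, then $g'$ can be taken periodic.
\end{proposition}
\begin{proof}
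Let $T_0$ be a Delaunay triangulation with vertex set $P$. Its triangles have diameter at most $2\delta$. We will construct a triangulation $T$ isotopic to $T_0$ and a split map $g'$ isotopic to $g$, both relative to $P$, such that
\begin{equation}\label{eq:unlinked}
\parbox{0.84\textwidth}{in the universal cover of $\Sigma\sm P$, an edge of $T$ and an edge of $g'(T)$ with four distinct unlinked endpoints are disjoint.}
\end{equation}
This suffices. After conjugating $g'$ we may assume $T=T_0$. If $a,b$ are closed edges and $g'(a)$ meets $b$, then $g(a)$ meets $b$ by~\eqref{eq:unlinked}. So $g'(a)$ lies within $4\delta$ of $g(a)$. For each triangle $\Delta$, the curve $g'(\partial\Delta)$ thus lies in a small disk around $f(\Delta)$. So does $g'(\Delta)$, as $\Sigma$ is not a sphere.

Let $\Phi$ be a normal form of $(g,P)$, with annuli $A$. It is periodic on the union $\Sigma_e$ of the essential pieces. Give the pieces, punctured at $P$, finite area hyperbolic metrics with geodesic boundary, invariant under $\Phi$ on $\Sigma_e$. In the finite order case $A$ is empty, and we take $T$ geodesic and $g'=\Phi$.

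In general, put the edges of $T_0$ and $g(T_0)$ in minimal position with $\partial A$, counting isotopic edges once. They are cut into segments crossing $A$ and strands lying in pieces. Each strand is isotopic, with ends sliding on $\partial A$, to a unique geodesic that is orthogonal to $\partial A$ where it meets it. Redraw the strands as very close parallel copies of these geodesics. Redraw the segments, in the appropriate homotopy classes, as straight segments for flat coordinates on $A$.

We must specify the order of the copies along a geodesic. Lift it to the universal cover. Each copy extends to a lifted edge, and two such edges with unlinked endpoints have a natural left to right order. Choose any total order extending this partial order. Then lifted edges with unlinked endpoints never meet. Indeed, in a piece they follow disjoint geodesics or parallel copies of one geodesic, and in a lifted annulus their ends come in the same order on both sides. So we obtain triangulations $T$ and $T'$, isotopic to $T_0$ and $g(T_0)$, and~\eqref{eq:unlinked} will hold provided $g'(T)=T'$.

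Let $\Gamma\subset\Sigma_e$ be the preimage of the $1$-skeleton of a fine generic triangulation of the orbifold $\Sigma_e/\Phi$. It is invariant, contains $\partial\Sigma_e$, and cuts $\Sigma_e$ into disks. It is transverse to our finitely many geodesics, and we take the copies so close to them that they cross $\Gamma$ in the same way.

In each piece, the strands of $\Phi(T)$ and of $T'$ form isotopic systems of arcs. Correct $\Phi$ on the pieces by an isotopy taking the first system to the second. In $\Sigma_e$ both systems consist of copies of the same geodesics in the same order, so the correction can be chosen to preserve $\Gamma$. Finally, extend the corrected map over $A$, sending segments to segments. An element of $G$ cannot exchange the two sides of an essential curve, so on the essential annuli the extension can be chosen to preserve a height function.

The resulting map $g'$ sends each oriented edge of $T$ to the corresponding edge of $T'$. Hence it is isotopic to $g$ relative to $P$. It is split, by means of $\Gamma$ and the essential components of $A$.
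\end{proof}

\subsection{End of the proof}
Point (1) of Theorem~\ref{thm:dense} follows at once. If $f\in\E$ has dense periodic points, Proposition~\ref{prop:tight} with $g=f$ shows that $f$ is a limit of split maps, so $f\in\W$. The converse is Theorem~\ref{thm:inv}.

For point (2) we use a theorem of Parwani~\cite{Pa}: \emph{if $g\in\Homeo_0(\T^2)$ has a periodic orbit with nonzero rotation vector, then it has a periodic orbit with the same rotation vector relative to which its isotopy class has finite order.} We also need a classical fact.

\begin{lemma}\label{lem:twovectors}
A non elementary $g\in\Homeo_0(\T^2)$ has two periodic orbits with distinct rotation vectors.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:persist} and~\ref{lem:modellocks}, it is enough to find them in $\Int S\sm P$ for a model $(\Phi,P)$. Suppose all periodic orbits there have the same rotation vector. Passing to a power and choosing the lift, we may assume that it is $0$ and that there is a regular fixed point $x$. If the unstable leaf of $\tilde x+u$ meets the stable leaf of $\tilde x+v$, with $u,v\in\Z^2$, then the periodic orbits that follow this homoclinic orbit once have displacement $v-u$. So $u=v$. Both leaves of $x$ are dense in $S$. Hence each small lifted regular rectangle is crossed by the leaves of exactly one point $\tilde x+u$. This $u$ is locally constant and equivariant, so $S$ is inessential, a contradiction.
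\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}~(2) and Corollary~\ref{cor:minimal}]
Let $\delta>0$. By transitivity there are $N\geqslant1$ and an open disk $U$ of diameter less than $\delta$, disjoint from its first $N$ images, such that the first $N$ iterates of any point of $U$ form a $\delta$-dense set. Some $x\in U$ returns to $U$. Choose $e$ supported in $U$ sending its first return to $x$, and put $g=ef$. A periodic orbit of $g$ that meets $U$ is $\delta$-dense and is not a fixed point. Any other one is an orbit of $f$, with the same rotation vector.

Suppose $g$ has a periodic orbit whose rotation vector $v$ is not that of a periodic orbit of $f$. Then $v\notin\Z^2$, since otherwise Brouwer's theorem on plane homeomorphisms would give a fixed point of $g$ with rotation vector $v$. Parwani's theorem gives an orbit of finite order type with rotation vector $v$, and it must meet $U$. If $f$ has no periodic point, this case always occurs, and Proposition~\ref{prop:tight} yields Corollary~\ref{cor:minimal}.

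Otherwise all periodic orbits of $g$ have the same rotation vector. Then $g$ is elementary by Lemma~\ref{lem:twovectors}, and we take the orbit of $x$. In both cases Proposition~\ref{prop:tight} applies. So $f$ is a limit of split maps, and $f\in\W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:interior}}

The implication (1)$\Rightarrow$(2) follows from Theorem~\ref{thm:inv}. We first prove (2)$\Rightarrow$(3). Then we show that a diffeomorphism satisfying (3) is weakly conjugate to a split map. Since (3) is an open condition, diffeomorphisms are dense and $\W$ is closed, this gives (3)$\Rightarrow$(1).

\subsection{Creating an essential piece}
Suppose (3) fails, and let $\varepsilon$ be small. Project to $\Sigma$ two chains that violate it. After moving their points slightly, we get periodic $\varepsilon$-chains $(x_j)$, $(y_j)$, $j\in\Z/n\Z$, made of $2n$ distinct points. We may assume that $x_0,y_0$ are interior to a disk $D$ of diameter less than $\varepsilon$ containing none of the others. By the lemma of Nitecki and Shub~\cite{NS} on moving finitely many points, there is $g\in G$ with $d(f,g)<2\pi\varepsilon$ for which both chains are periodic orbits.

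Let $\varphi$ be the class of $g^n$ relative to $\{x_0,y_0\}$, and let $d_0=\partial D$. The lift $\tilde g^n$ moves nearby lifts of $x_0$ and $y_0$ by different deck transformations. So $\varphi$ does not preserve the class of the arc joining them in $D$, and hence does not preserve that of $d_0$. Disjoint curves that each bound a disk containing both points are isotopic. Therefore the curves $d_l=\varphi^{-l}(d_0)$ satisfy $i(d_0,d_1)\geqslant1$, where $i$ is the geometric intersection number. Choose $C\geqslant1$ with $i(d_0,d_l)\leqslant C^l$ for all $l$.

Let $\tau$ be a Dehn twist supported very near $d_0$. For every $k$, the map $\tau^kg$ is $\varepsilon$-close to $g$, and its $n$-th power has class $\psi=\tau^k\varphi$ relative to $\{x_0,y_0\}$. We check that $\psi$ is not elementary for $k\geqslant10C^2$; this is a simple case of a phenomenon studied by Fathi~\cite{Fa}.

Put $c_j=\psi^j(d_0)$ and $a_j=i(c_j,d_1)$. The standard inequality for twists~\cite[Proposition~3.4]{FM} reads
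\[ \bigl|\,i(c_{j+1},d_l)-k\,a_j\,i(d_0,d_l)\bigr|\leqslant i(c_j,d_{l+1}). \]
Applying it repeatedly gives
\[ a_{j+1}\geqslant ka_j-\sum_{l=1}^{j}k\,a_{j-l}\,C^{l+1}-C^{j+2}. \]
We have $a_0\geqslant1$. If $a_{l+1}\geqslant\frac k2a_l$ for all $l<j$, then the right hand side is at least $(k-5C^2)a_j\geqslant\frac k2a_j$. So $a_j$ grows exponentially. With two marked points, an elementary class has a power that is a product of disjoint twists, and its intersection numbers grow at most linearly. Hence $\tau^kg\notin\E$, and $f$ is not interior to $\E$.

\subsection{Chain classes are inessential}
From now on $f$ is a diffeomorphism satisfying (3), with $\varepsilon$ smaller than the injectivity radius. Write $x\to y$ if an $\varepsilon$-chain leads from $x$ to $y$. For a chain recurrent point $x$, let $Y$ be the open set $\{y:x\to y\to x\}$, and put $\hat Y=\bigcup_{k\in\Z}f^k(Y)$.

\begin{lemma}\label{lem:iness}
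The set $\hat Y$ is inessential.
\end{lemma}
\begin{proof}
Consider the pairs $(\gamma,n)\in\pi_1(\Sigma)\times\Z$ such that an $\varepsilon$-chain of length $n$ leads from $\tilde x$ to $\gamma\tilde x$. They form a semigroup, on which $n$ is injective by (3). So this semigroup is commutative, and the group $H$ it generates meets $\pi_1(\Sigma)\times\{0\}$ trivially. Hence $X=H\backslash(\tilde\Sigma\times\Z)$ is a cover of $\Sigma$ with simply connected components. The map $(z,n)\mapsto(\tilde f(z),n+1)$ induces a homeomorphism $F$ of $X$.

For $y\in Y$, lift from $\tilde x$ a chain from $x$ to $y$, and let $s(y)\in X$ be the class of its endpoint and length. Completing by a fixed chain from $y$ to $x$ shows that $s(y)$ does not depend on the choice. The last point of a chain can be moved slightly, so $s$ is a continuous section over $Y$. If $y$ and $f^k(y)$ are in $Y$, then $s(f^k(y))=F^k(s(y))$. So $s$ extends equivariantly to a continuous section over $\hat Y$, and the lemma follows.
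\end{proof}

\subsection{Invariant lines}
Let $(K^+,K^-)$ be an attractor--repeller pair in the sense of Conley~\cite{Co}, and let $\Omega=\Sigma\sm(K^+\cup K^-)$. The quotient $\Omega/f$ is a closed orientable surface, and each component of $\Omega$ is an infinite cyclic cover of one of its components. Since $\Omega$ has finite genus, $\Omega/f$ is a union of tori and $\Omega$ is a finite union of open annuli. A \emph{line system} in $\Omega$ is the preimage of a finite union of disjoint smooth simple closed curves of $\Omega/f$, none of which lifts to a closed curve.

Finitely many disjoint sets $Y_1,\dots,Y_m$ as above cover the chain recurrent set. Number them so that a chain can lead from $Y_i$ to $Y_j$ only if $j\leqslant i$. Each point $z$ has its $\alpha$-limit set in some $Y_{a(z)}$ and its $\omega$-limit set in some $Y_{o(z)}$, with $o(z)\leqslant a(z)$. The endpoints of the chains issued from $Y_1\cup\dots\cup Y_j$ form a trapping region, with attractor $K^+_j=\{a\leqslant j\}$ and repeller $K_j^-=\{o>j\}$. Put
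\[ \Omega_j=\{o\leqslant j<a\},\qquad V_j=\Sigma\sm(K^+_{j-1}\cup K^-_j)=\{o\leqslant j\leqslant a\}. \]

\begin{lemma}\label{lem:lines}
There is a set $L_j\subset\Omega_{j-1}\cap\Omega_j$, possibly empty, which is a line system in both, and such that $V_j\sm L_j$ is inessential.
\end{lemma}
\begin{proof}
A point with $a=j$ or $o=j$ belongs to $\hat Y_j$. So $Z=V_j\sm\hat Y_j$ lies in $\Omega_{j-1}\cap\Omega_j$ and is closed in $\Omega_j$. In particular $Z/f$ is compact. Choose a smooth compact subsurface $M$ of $(\Omega_{j-1}\cap\Omega_j)/f$ containing $Z/f$ in its interior. Its preimage $\tilde M$ is a subsurface, closed in $V_j$, whose boundary lies in $\hat Y_j$. Select the boundary curves of $M$ that do not lift to closed curves, and one simple closed curve with this property inside each component of $M$ of genus one. Let $L_j$ be the preimage of the selected curves.

The remaining components of $\partial\tilde M$ are circles, contractible in $\Sigma$ by Lemma~\ref{lem:iness}. They separate $\Sigma$. By van Kampen's theorem, it is enough to show that each part into which they cut $V_j\sm L_j$ is inessential. The parts outside $\tilde M$ lie in $\hat Y_j$.

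Suppose a part inside $\tilde M$ is essential. It contains a core curve $\gamma$ of an annulus of $\Omega_j$, and $\gamma$ is not contractible in $\Sigma$. The projection of $\gamma$ would cross any selected curve in its torus, so there is none. Hence the component of $M$ that contains this projection has genus zero, and so has a boundary curve homotopic to it. The lifts of that curve lie in $\hat Y_j$ and are not contractible, contradicting Lemma~\ref{lem:iness}.
\end{proof}

\subsection{Slowing down between a repeller and an attractor}
The next lemma is a discrete time version of the stopping functions of~\cite{LPSW}. It is arranged so that prescribed lines acquire endpoints.

\begin{lemma}\label{lem:slow}
Let $(K^+,K^-)$ be an attractor--repeller pair of $f\in G$. Assume that $f$ preserves a smooth structure on $\Omega$, and let $L^-,L^+$ be line systems in $\Omega$. Then some limit $g\in G$ of conjugates of $f$ has the following properties.
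\begin{enumerate}
\item It preserves a union of annuli $C\times[0,1]$ and its height function.
\item The complement of these annuli is the disjoint union of the images of two embeddings $\iota^-$ of $\Sigma\sm K^+$ and $\iota^+$ of $\Sigma\sm K^-$, with $\iota^\pm f=g\iota^\pm$. On each compact set, $\iota^\pm$ agrees with an element of $G$.
\item The lines of $\iota^-(L^-)$ land forwards at points of $C\times\{0\}$, and those of $\iota^+(L^+)$ land backwards at points of $C\times\{1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose coordinates $\Omega=C\times\R$, with $C=I\times\R/\Z$ and $I$ finite, in which
\[ f(i,\theta,t)=(\sigma(i),\theta,t+1) \]
and $L^-$ consists of straight lines $\theta+\alpha^-t=\mathrm{const}$. By straightening curves in the tori $\Omega/f$, we get a smooth family $(\Psi_s)_{s\in\R}$ of diffeomorphisms of $\Omega$ commuting with $f$, equal to the identity for $s\leqslant1/3$ and to $\Psi_1$ for $s\geqslant2/3$, such that $\Psi_1(L^+)$ consists of lines $\theta+\alpha^+t=\mathrm{const}$. The numbers $\alpha^\pm$, and $\beta$, $b$ below, depend on the cycle of $\sigma$. We define three maps of $\Omega$.

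First, put $\Theta_N(z)=\Psi_{t/N}(z)$, where $t$ is the last coordinate of $z$. For $N$ at least some $N_0$, this is a proper local diffeomorphism of degree one, hence a diffeomorphism. For large $N$, the map $\Theta_Nf\Theta_N^{-1}$ is $O(1/N)$-close to $f$, and equals $f$ unless $N/4\leqslant t\leqslant3N/4$.

Second, put $S_N(i,\theta,t)=(i,\theta+Nb(t/N),t)$. Here $b$ is continuous, vanishes on $(-\infty,0]$, and equals a rational constant $\beta$ on $[1,\infty)$. On $[0,1]$ it is $C^1$, with slope $\alpha^-$ near $0$ and $\alpha^+$ near $1$. The maps $S_N$ are uniformly bi-Lipschitz.

Third, fix increasing homeomorphisms $k^-\colon\R\to(-\infty,0)$ and $k^+\colon\R\to(1,\infty)$, equal to the identity near $-\infty$ and $+\infty$ respectively. Let $k_N(t)$ be $k^-(t)$ for $t\leqslant\sqrt N$, be $k^+(t-N)$ for $t\geqslant N-\sqrt N$, and be affine in between. Put $\kappa_N(i,\theta,t)=(i,\theta,k_N(t))$.

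We restrict to integers $N$ with $\sigma^N=\mathrm{id}$ and $N\beta\in\Z$. Then
\[ h_N=\Theta_{N_0}^{-1}\,\kappa_N\,S_N\,\Theta_N \]
is the identity near $t=-\infty$ and $f^{-N}$ near $t=+\infty$. So it extends to a homeomorphism of $\Sigma$.

We choose $\beta$ so that $h_N\in G$. Let $q$ be the order of $\sigma$. In the chart $\Theta_{N_0}$, take a map that only changes $t$, equal to the identity near $-\infty$ and to $f^{-q}$ near $+\infty$, and let $h$ be its extension to $\Sigma$. It fixes the free homotopy class of every loop missing $C\times\{0\}$. Hence it is isotopic to a product of Dehn twists along these circles. Now $\Theta_N$ and $\Theta_{N_0}$ are isotopic with compact support. So $h_N$ is isotopic to $h^{N/q}$ composed with $N\beta$ twists along each circle. The circles of one cycle are isotopic in $\Sigma$, so a suitable rational $\beta$ for each cycle cancels all the twists.

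Outside a fixed compact subset of $\Omega$, we have $h_Nfh_N^{-1}=f$. In the chart $\Theta_{N_0}$, and up to an error tending to zero, $h_Nfh_N^{-1}$ sends $(i,\theta,k_N(t))$ to
\[ \Bigl(\sigma(i),\ \theta+N\bigl[b(\tfrac{t+1}N)-b(\tfrac tN)\bigr],\ k_N(t+1)\Bigr). \]
So these conjugates converge uniformly to a homeomorphism $g$, given on $C\times[0,1]$ by $(i,\theta,r)\mapsto(\sigma(i),\theta+b'(r),r)$.

The sequence $h_N$ is eventually constant on each compact subset of $\Sigma\sm K^+$, and so is $h_Nf^N$ on each compact subset of $\Sigma\sm K^-$. Their limits $\iota^-$ and $\iota^+$ satisfy (2). In the same chart,
\begin{align*}
\iota^-(i,\theta,t)&=(i,\ \theta+\alpha^-\max(t,0),\ k^-(t)),\\
\iota^+\Psi_1^{-1}(i,\theta,t)&=(i,\ \theta+\alpha^+\min(t,0),\ k^+(t)).
\end{align*}
The images of the lines are therefore vertical near $C\times[0,1]$, which gives (3).
\end{proof}

\subsection{End of the proof}
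Apply Lemma~\ref{lem:slow} successively to the pairs $(K_j^+,K_j^-)$, for $j=m-1,\dots,1$, with $L^-=L_{j+1}$ and $L^+=L_j$. This is possible because the basin of $K^+_{j-1}$ is contained in $\Sigma\sm K_j^-$. Thus $\iota^+$ carries the data of the later steps, including the smooth structure, to the new map.

We obtain a map $g$ weakly conjugate to $f$. It preserves a finite union of disjoint closed annuli and their height function. The complement of these annuli is the disjoint union of embedded copies of $V_1,\dots,V_m$, on which $g$ acts as $f$ does. In the copy of $V_j$, the lines of $L_j$ land at both ends on the annuli.

These arcs and the boundaries of the annuli form a finite invariant graph $\Gamma$. Let $A$ be the union of those annuli that are essential. The complement of $A\cup\Gamma$ consists of inessential annuli and of copies of the sets $V_j\sm L_j$. It is inessential, by Lemma~\ref{lem:lines} and Lemma~\ref{lem:slow}~(2). So $g$ is split, and $f\in\W$ by Proposition~\ref{prop:split}. This proves (3)$\Rightarrow$(1).

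Finally, $\E$ is closed, so $G\sm\partial\E=\Int\E\cup(G\sm\E)$ is open and dense. The first set is contained in $\W$, and the second is disjoint from $\W$ by Theorem~\ref{thm:inv}. \qed

\end{document}
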